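# Airline Crew Scheduling with a Logarithmic Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A deterministic algorithm is given for the periodic crew scheduling problem that Lagerholm, Peterson and Söderberg treated with Potts neurons. Whenever some legal schedule has the locally minimal waiting time, the algorithm attains that waiting time. It exceeds the limits on legs and duration by at most a factor $O(\log k)$, where $k$ is the number of rotations. Its running time is quadratic in the number of flights.

The method rests on a theorem for arbitrary weighted Eulerian digraphs. Their arcs can be partitioned into $k$ closed trails through a hub, none heavier than $1+2\ln k$ times a cut bound. Against that bound, the factor is optimal up to an additive constant. One such partition also approximates every $\ell_r$ norm of the trail weights within a factor $2r$.

## Introduction

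In crew scheduling, the flights of a timetable are linked into rotations that leave a hub and return to it. Lagerholm, Peterson and Söderberg [1] approached the problem with mean field annealing. At a cost cubic in the number of flights, they reached the minimal waiting time on all their test problems, but they gave no guarantee for other inputs. Column generation [2] is effective in practice but has no polynomial time bound. The related problem of maintenance routing is polynomial in some cases with very short routes, and NP-complete in general [3, 4].

The combinatorial core is to decompose an integral flow into paths so that the longest is as short as possible. Pieńkosz and Kołtyś [5] proved this strongly NP-hard and proposed two approximate algorithms. There is an approximation scheme when the graph is a sequence of bundles of parallel arcs [6]. Bhaskar et al. [7] obtained a ratio logarithmic in the number of paths for series-parallel graphs, even when arcs may be left unused. Flight networks need not be series-parallel, and periodic ones need not be acyclic. We know of no published logarithmic guarantee that covers them.

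Here we prove such a guarantee for all networks. The method has two steps. First, one maximum flow solves a relaxation in which crews that meet may pool their remaining allowances. Then the connections are fixed one at a time. The main observation is that some connection can always be fixed after rearranging the flow. The only error this creates is a shift of allowance from a more heavily loaded partial rotation to a lighter one.

Three ingredients come from earlier work. Splitting off pairs of arcs is a standard tool for Eulerian digraphs [8]. Our cycle moves are modeled on the sawtooth cycles that Chen et al. [9] use for confluent flows. The final harmonic estimate is of the kind familiar from the cup game [10].

## Nature of Problem

A timetable consists of $N$ flights that repeat with period $\Pi$. Every airport has as many arrivals as departures, and one airport is the hub.

A *rotation* is a connected sequence of flights that starts at the hub and ends at its first return there. Between an arrival $i$ and the next departure $j$ of a rotation, the crew waits $(t_j^{\rm dep}-t_i^{\rm arr}) \bmod \Pi$. A *schedule* is a partition of the flights into rotations. Their number $k$ equals the number of departures from the hub. The schedule is *legal* if every rotation has

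- at most $L$ legs, and
- a duration, flying plus waiting, of at most $T$.

Matching arrivals to departures optimally at each non-hub airport separately gives a lower bound $T_{\min}$ on the total waiting time. We call the timetable *solvable* if a legal schedule attains $T_{\min}$. The reduction step of [1] makes this assumption, and all test problems reported there satisfy it.

Some slack in the limits is unavoidable unless P = NP. To see this, take an instance of numerical three-dimensional matching, which is strongly NP-complete [11]. It has three lists of $k$ positive integers with total $kL$. Represent a number $n$ by $n$ consecutive legs through private airports, without waiting. The three lists lead from the hub to an airport $A$, from $A$ to an airport $B$, and from $B$ to the hub. They occupy three consecutive time slots. For large $T$, this timetable is solvable exactly when the numbers can be grouped into triples, one from each list, each with sum $L$.

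## Reduction of Problem – The Flight Network

At a non-hub airport, consider the number of waiting crews as a function of time. Its jumps are fixed by the timetable, so it is determined up to an additive constant. Let $n(t)$ be the choice whose minimum is zero. Every matching of arrivals to departures has profile $n(t)+c$ for an integer $c\ge0$. Its waiting time is the integral of this profile.

The *flight network* has one vertex for the hub and one for each event time at each other airport. Each flight is an arc. Cyclically consecutive event times at an airport are joined by $n(t)$ parallel *ground arcs*. Every vertex has equal in- and out-degree.

**Lemma 1.** The schedules with waiting time $T_{\min}$ are exactly those obtained by partitioning the arcs of the flight network into hub-to-hub trails.

*Proof.* Each non-hub airport has an interval without ground arcs. A trail therefore stays there for less than a period, and its time on the ground equals the waiting time defined above. So any pairing of arcs at the vertices realizes $c=0$, which is the local minimum. Conversely, in a schedule with $c=0$ everywhere, the waiting crews can be assigned bijectively to the ground arcs of each interval. ∎

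From now on, a *network* is any connected directed multigraph with a hub, equal in- and out-degrees, and arc weights $w_e\ge0$. The hub has out-degree $k$. A *decomposition* partitions the arcs into $k$ hub-to-hub trails, again called rotations. An integral $s$–$t$ flow is covered by identifying $s$ with $t$ and using one arc per unit of flow. By subdividing arcs, we may assume that the hub is incident with $2k$ distinct arcs, all of weight zero.

Place the weight of each arc at its midpoint. Midpoints and non-hub vertices are called *sites*. For a set $S$ of sites, let $w(S)$ be its weight, and let $d(S)$ be the number of half-arcs leaving it. Connectivity and balance give $d(S)\ge1$ for nonempty $S$. The *load* of the network is

$$\alpha=\max_{S\neq\emptyset}\frac{w(S)}{d(S)} .$$

At most $d(S)$ rotations visit $S$. Hence every decomposition has a rotation of weight at least $\alpha$. The load can be computed by parametric maximum flow [12].

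## Allowance Encoding

Scale the weights so that $\alpha\le1$. By the max-flow min-cut theorem, all midpoints can simultaneously send their weights to the hub, with at most one unit of flow on each half-arc. Fix such a flow.

The two ends of an arc are its *ports*. The *value* $z$ of the tail port is the flow on the first half of the arc. The value of the head port is one minus the flow on the second half. Then

$$0\le z\le 1, \tag{1}$$

$$z(\text{tail of }e)+z(\text{head of }e)=1-w_e, \tag{2}$$

$$\sum_{\text{ports at }v} z=\text{in-degree of }v\qquad(v\ne\text{hub}). \tag{3}$$

One may think of a crew as entering an arc with allowance $1-z(\text{tail})$ and leaving it with allowance $z(\text{head})$. Eq. (3) says that crews meeting at a vertex may redistribute their allowances.

A vertex with two incoming and two outgoing arcs is a *switch*. Let $F$ be the number of ports with a non-integral value.

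**Lemma 2.** In linear time, the non-hub vertices can be replaced by acyclic subnetworks of weight zero, consisting of vertices of in-degree one and at most $F$ switches in all. Eqs. (1)–(3) remain valid.

*Proof.* Suppose two arcs enter a vertex $v$ with fractional flows $u$ and $u'$. Lead them into a new switch instead. Its two outgoing arcs go to $v$ and carry $\min(1,u+u')$ and $\max(0,u+u'-1)$. At least one of these flows is integral. Repeat until at most one incoming flow at $v$ is fractional, and treat the outgoing arcs in the mirror-image way.

The two lists of flows at $v$ now have the same length and the same sum, and each has at most one fractional entry. They therefore agree up to order. Pair arcs of equal flow, and give each pair its own vertex. ∎

A decomposition of the new network yields one of the old network with the same weights.

## Splitting Approach

The algorithm concatenates arcs until only rotations remain. An arc with no end at the hub is a *link*. An arc with exactly one end there is a *stub*.

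There are $2k$ stubs, each identified by its hub port. The *age* $W_p$ of stub $p$ is its current weight, initially zero. We write $z_p$ for the value of its non-hub port. Values at the hub are discarded. We maintain (1) and (3) at the remaining vertices, and we maintain (2) **for links only**.

**Joins.** If an incoming and an outgoing port at a vertex have values summing to one, we concatenate their arcs and add the weights. There are four cases.

- Two different links become one link, which again satisfies (2).
- A link joined to itself has weight zero, by (2). It is set aside as a closed trail.
- A stub $p$ and a link $f$ become a longer stub. By (2),
$$W_p\to W_p+w_f,\qquad z_p\to z_p-w_f. \tag{4}$$
- Two stubs $p,q$ become a finished rotation of weight $W_p+W_q$. Their ages and values are frozen.

By (3), a vertex of in-degree one can always be removed by a join. Call a switch *ready* if it admits a join. Its other two ports then also sum to one, so the whole switch can be removed.

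At any switch, the two incoming flows $1-z$ and the two outgoing flows $z$ have the same sum. The switch is ready exactly when the two pairs coincide. Otherwise, both members of one pair lie strictly between the members of the other. We call the ports of the former pair *inner*.

Inner ports have $0<z<1$. If the values change continuously subject to (3), the inner pair stays the same until the switch becomes ready.

**Moves.** Suppose that only switches remain and that none is ready. We look for a route of one of two kinds, ignoring the directions of the arcs.

- A *cycle* passes through distinct switches along links. It leaves each switch through an inner port and enters it through a different port, which need not be inner.
- A *chain* runs from one stub to another through distinct switches, using only their inner ports. We traverse it from the younger stub to the older, breaking ties arbitrarily.

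A *move* raises by $t$ every port through which the route enters a switch. It lowers by $t$ every port through which the route leaves a switch. This preserves (3), and it preserves (2) on links.

**Lemma 3.** A cycle or a chain exists. As $t$ increases from zero, some switch on it becomes ready while (1) still holds.

*Proof.* Consider the graph on the switches formed by the links whose ports are both inner. Each switch has two inner ports, so the components are paths and closed circuits. A path component, possibly a single switch, has exactly two inner ports left over. If both belong to stubs, we have a chain.

Otherwise, every path component has a leftover port on a link, and the other port of that link is not inner. Orient the component towards this leftover port. Orient the closed circuits arbitrarily. Each switch now points along a link through one of its inner ports, and no link is pointed along from both ends. Following the pointers produces a cycle.

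For the second claim, let $t_1$ be the largest $t$ for which (1) holds. Suppose no switch is ready at any $t\le t_1$. Then the inner ports are still inner at $t_1$, so their values lie strictly between 0 and 1.

All changed ports are inner, except possibly the raised ports of a cycle. Such a port shares a link with an inner port, so its value is below 1 by (2). Hence (1) holds slightly beyond $t_1$, a contradiction. ∎

**The algorithm** performs all available joins. If switches remain, it makes a move until one of them is ready, and then repeats.

At the end, the closed trails that were set aside are spliced into the rotations at shared vertices of the original network. This is possible by connectivity, and it changes no weight.

Each move removes a switch and takes $O(F)$ operations. For a network with $M$ arcs, the total is $O(M+F^2)$. During a move, the sum of any two ports at a switch changes at rate $0$ or $\pm1$. Thus all values remain multiples of their initial common denominator.

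The error is controlled by one inequality. Write $x_+=\max(x,0)$.

**Lemma 4.** For every $\theta\ge0$, the final ages satisfy

$$\sum_p (W_p-\theta)_+\ \le\ \#\{p: W_p>\theta\}. \tag{5}$$

*Proof.* We show that

$$Z=\sum_{p:\,W_p>\theta}\,(W_p+z_p-1-\theta)$$

never increases. Initially the sum is empty.

By (4), a join preserves $W_p+z_p$. If the join carries $W_p$ past $\theta$, the new term is at most zero, since previously $W_p\le\theta$ and $z_p\le1$.

A cycle move changes no stub. A chain move lowers the value of the older stub by $t$ and raises that of the younger by $t$. If the younger stub occurs in $Z$, then so does the older.

Thus $Z\le0$ at the end, and (5) follows from $z_p\ge0$. ∎

## Test Problems

We test the method analytically, on networks that show what any comparison with the load can achieve. They resemble the harmonic examples for confluent flows in [9]. Write $H_m=1+\frac12+\dots+\frac1m$.

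For $m\ge2$, take vertices $u_2,\dots,u_m$ and $v_2,\dots,v_m$, and let $u_{m+1}=v_{m+1}$ be the hub. A central arc of weight 1 leads from $u_2$ to $v_2$. For each $j=2,\dots,m$, add

- $j$ parallel arcs of weight $1/j$ from $u_{j+1}$ to $u_j$, and an arc of weight zero from $u_j$ to the hub;
- $j$ parallel arcs of weight $1/j$ from $v_j$ to $v_{j+1}$, and an arc of weight zero from the hub to $v_j$.

The degrees balance, and $k=2m-1$.

The load is 1. Indeed, the weight on the arcs entering $u_j$ can be sent directly from $u_j$ to the hub. The remaining weight flows through $v_2,\dots,v_m$ and exactly fills the $j$ arcs leaving each $v_j$. The central arc shows that the load is not smaller.

The rotation containing the central arc must use one arc from every bundle. Its weight is therefore $2H_m-1$. Since $H_{4m-2}-H_m<\ln4$, this exceeds $2H_{2k}-4$.

## Results

The first result concerns arbitrary networks.

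**Theorem 1.** A network of load $\alpha$ has a decomposition, computable in polynomial time, in which for every $j\le k$ the $j$ heaviest rotations have average weight at most

$$\alpha\,[\,1+2(H_{2k}-H_{2j})\,]\ \le\ \alpha\,[\,1+2\ln(k/j)\,].$$

In particular, the heaviest rotation weighs at most $(2H_{2k}-2)\alpha\le(1+2\ln k)\alpha$. This is a $(1+2\ln k)$-approximation of the min-max optimum. If an upper bound on $\alpha$ is given and used in its place, the cost is one maximum flow plus $O(M+F^2)$ operations.

*Proof.* Scale so that the load is at most 1, and run the algorithm. Order the final ages as $W_1\ge\dots\ge W_{2k}$, and let $A_i$ be the average of the first $i$.

Eq. (5) with $\theta=W_{i+1}$ gives $A_i\le W_{i+1}+1$. Since $(i+1)A_{i+1}=iA_i+W_{i+1}$, we obtain

$$A_i\le A_{i+1}+\frac1{i+1}. \tag{6}$$

The set of all sites has $d=k$, so the total weight is at most $k$ and $A_{2k}\le\frac12$. Summing (6) gives

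$$A_{2j}\le\tfrac12+H_{2k}-H_{2j}.$$

Any $j$ rotations consist of $2j$ stubs and parts of weight zero. Their average weight is thus at most $2A_{2j}$. ∎

By the test problems, the factor $2H_{2k}-2$ cannot be lowered by 2 for any odd $k\ge3$.

We now return to timetables.

**Theorem 2.** Let $0<\varepsilon\le1$ and $\rho=(2+\varepsilon)(1+2\ln k)+\varepsilon$. With $O(N^2/\varepsilon^2)$ arithmetic operations, one can either certify that a timetable is not solvable, or find a schedule with waiting time exactly $T_{\min}$ in which every rotation satisfies

$$\frac{\text{legs}}{L}+\frac{\text{duration}}{T}\ \le\ \rho .$$

If only legs are limited, the bound is $\text{legs}\le(1+2\ln k)L$ and the cost is $O(N^2)$.

*Proof.* If the flight network is disconnected, Lemma 1 shows that the timetable is not solvable. Otherwise put

$$\tau=\frac{\Pi}{\lceil \Pi/(\varepsilon T)\rceil}.$$

Then $\tau\le\varepsilon T$, and either $\tau=\Pi$ or $\tau>\varepsilon T/2$. Give each arc weight $\tau/T$ for every multiple of $\tau$ in its half-open time span. Add $1/L$ if the arc is a flight.

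The weight of a rotation differs from $\text{legs}/L+\text{duration}/T$ by less than $\varepsilon$. By Lemma 1, a solvable timetable therefore has load at most $2+\varepsilon$. We test this with one maximum flow. If the test fails, a minimum cut is the certificate. If it succeeds, Theorem 1 and Lemma 1 give the schedule.

It remains to count operations. For the flow computation, merge each bundle of parallel ground arcs into one arc, adding capacities and weights. This leaves $O(N)$ vertices and arcs. A maximum flow on $n$ vertices and $m$ arcs takes $O(nm)$ operations [13], which here is $O(N^2)$.

Split the flow evenly within each bundle of positive weight. In a bundle of weight zero, fill the arcs one at a time, so that at most one is fractional.

There are only $O(N/\varepsilon)$ ground arcs of positive weight. If $\tau=\Pi$, each airport has at most one weighted bundle, and its size is at most the number of arrivals there. Otherwise each such arc weighs more than $\varepsilon/2$, while the total weight is at most $3k$.

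Hence $F=O(N/\varepsilon)$. Also $M=O(N^2)$, which proves the time bound. If only legs are limited, use weight $1/L$ on flights and zero on ground arcs. ∎

In particular, suppose the timetable remains solvable with the tighter limits $L/\rho$ and $T/\rho$. Running the algorithm with those limits then yields a schedule that is both legal and optimal for the original ones.

Theorem 1 compares every rotation with the most heavily loaded part of the network. A local choice of scale gives a stronger statement.

**Theorem 3.** In polynomial time one can find a single decomposition, with vector of rotation weights $\ell$, such that the following hold against the weight vector $\ell^*$ of every decomposition.

- For every $j\le k$, the sum of the $j$ largest entries of $\ell$ is at most $1+2\ln(k/j)$ times the corresponding sum for $\ell^*$.
- For every real $r\ge1$, we have $\|\ell\|_r\le 2r\,\|\ell^*\|_r$.

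*Proof.* **Levels.** We use the principal partition of the sites [14], which is computable by parametric maximum flow [12]. Start with $S_0=\emptyset$. Until all sites are included, let $S_i$ be a largest set attaining

$$\alpha_i=\max_{S\supsetneq S_{i-1}}\frac{w(S)-w(S_{i-1})}{d(S)-d(S_{i-1})}.$$

By the maximality of $S_i$, every $S\supsetneq S_i$ satisfies

$$0\le w(S)-w(S_i)<\alpha_i\,[d(S)-d(S_i)].$$

So the denominators are positive, and the $\alpha_i$ decrease strictly.

Give the sites of $S_i\setminus S_{i-1}$ the *level* $\alpha_i$, and give the hub level zero. Let $\omega$ be weight divided by level, with $\omega=0$ at level zero. Since $d$ is submodular, every set $S$ satisfies

$$\omega(S)\le\sum_i\big[d((S\cap S_i)\cup S_{i-1})-d(S_{i-1})\big]\le\sum_i\big[d(S\cap S_i)-d(S\cap S_{i-1})\big]=d(S).$$

Moreover, $\omega(S_i)=d(S_i)$ whenever $\alpha_i>0$. A flow for $\omega$ therefore exists. It fills the half-arcs leaving such an $S_i$ and leaves those entering it empty.

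Run the algorithm with $\omega$ in place of $w$ in (2), but measure ages by the true weight $w$. The parts created in Lemma 2 inherit the level of the vertex they replace.

**An invariant.** Let $\Gamma_e$ be the highest level along an arc $e$, including its ends. Then $w_e\le\Gamma_e\,\omega_e$. We claim that the following always holds.

(P) *If a port of $e$ at a non-hub vertex $v$ has positive value, then $\Gamma_e$ equals the level of $v$.*

Initially, a port has value 0 if the adjacent midpoint has a higher level than its vertex. It has value 1 if the midpoint has a lower level. So a positive port at $v$ implies that the midpoint is no higher than $v$. The other end of the arc is no higher than the midpoint, since otherwise its port would have value 1, contrary to (2). Thus (P) holds initially.

Next, let a link $f$ be joined to an arc $e$ at $v$, and suppose the far port of $f$ is positive. By (2), the near port of $f$ is below 1, so the port of $e$ at $v$ is positive. Then $\Gamma_e$ equals the level of $v$, which is at most $\Gamma_f$. So joins preserve (P).

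A cycle leaves each switch through a positive port, so levels cannot rise along it. They are therefore constant, and each of its links has $\Gamma$ equal to that level. A chain move changes only ports that are already positive. So moves also preserve (P).

All ports on a chain are positive. Hence (P) also shows that the two stubs $p,q$ of a chain have $\Gamma_p=\Gamma_q$.

**The age inequality.** Consider

$$Z=\sum_{p:\,W_p>\theta}\big[\,W_p-\Gamma_p(1-z_p)-\theta\,\big].$$

Chain moves do not increase $Z$, as in Lemma 4. Suppose a stub absorbs a link $f$, and mark the new quantities with primes. Using $w_f\le\Gamma'\omega_f$, $z'=z-\omega_f$ and $\Gamma'\ge\Gamma$, we get

$$W'-\Gamma'(1-z')\ \le\ W-\Gamma'(1-z)\ \le\ W-\Gamma(1-z).$$

So existing terms do not increase, and new terms are at most zero. At the end,

$$\sum_p(W_p-\theta)_+\ \le\sum_{p:\,W_p>\theta}\Gamma_p\qquad(\theta\ge0). \tag{7}$$

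**Comparison with the optimum.** Let $\lambda$ be the non-increasing vector of length $k$ in which $\alpha_i$ occurs $d(S_i)-d(S_{i-1})$ times. Let $\Lambda_j$ be the average of its first $j$ entries.

At most $d(S_i)$ rotations visit $S_i$. Hence the sum of the $j$ largest entries of $\ell^*$ is at least $j\Lambda_j$ whenever $j=d(S_i)$. The former sum is concave in $j$, while $j\Lambda_j$ is linear between these points. The inequality therefore holds for all $j$. By weak majorization, also $\|\lambda\|_r\le\|\ell^*\|_r$.

For the same reason, at most $2d(S_i)$ stubs have $\Gamma_p\ge\alpha_i$. So the sorted $\Gamma_p$ are bounded entry by entry by the vector that lists each entry of $\lambda$ twice.

For $i\ge2j$, eq. (7) now gives $A_i\le W_{i+1}+\Lambda_j$. Also $A_{2k}=\Lambda_k/2\le\Lambda_j/2$. The calculation in Theorem 1 then proves the first claim.

The second claim is trivial for $r=1$. For $r>1$, multiply (7) by $r(r-1)\theta^{r-2}$ and integrate over $\theta>0$. This gives

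$$\sum_p W_p^r\le r\sum_p\Gamma_pW_p^{r-1},$$

and Hölder's inequality yields $\|W\|_r\le r\|\Gamma\|_r$. Each rotation weighs the sum of two ages, so

$$\|\ell\|_r^r\le2^{r-1}\|W\|_r^r\le 2^{r-1}r^r\cdot2\|\lambda\|_r^r\le(2r)^r\|\ell^*\|_r^r. \qquad ∎$$

## Summary

One maximum flow, followed by a sequence of joins and moves, gives a quadratic-time algorithm for the crew scheduling problem of [1]. On every solvable timetable it attains the minimal waiting time, and it overruns the limits by at most a logarithmic factor.

The underlying decomposition theorem holds for all weighted Eulerian digraphs. It determines the worst-case ratio between the min-max optimum and the load as $2\ln k+O(1)$. It also gives constant-factor guarantees for every fixed $\ell_r$ norm.

The schedule produced need not be legal unless the limits have the stated slack. The method also does not optimize waiting time when no legal schedule attains $T_{\min}$. Our lower bound concerns the load only, and it does not rule out a better ratio from a stronger relaxation. All results are proved analytically, and we make no claim about performance on airline data.

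## References

[1] M. Lagerholm, C. Peterson and B. Söderberg, *Airline crew scheduling with Potts neurons*, arXiv:cond-mat/9605071 (1996).

[2] A. Parmentier and F. Meunier, *Aircraft routing and crew pairing: updated algorithms at Air France*, arXiv:1706.06901 (2017).

[3] K. T. Talluri, *The four-day aircraft maintenance routing problem*, Transportation Science 32 (1998).

[4] F. Meunier, A. Parmentier and N. E. Tellache, *Aircraft routing: periodicity and complexity*, arXiv:2508.05532 (2025).

[5] K. Pieńkosz and K. Kołtyś, *Integral flow decomposition with minimum longest path length*, European Journal of Operational Research 247 (2015).

[6] S. Das and A. Wiese, *On minimizing the makespan when some jobs cannot be assigned on the same machine*, Proc. ESA (2017).

[7] U. Bhaskar, K. Eickhoff, L. Kauther, J. Matuschke, B. Peis and L. Vargas Koch, *On the approximability of train routing and the min-max disjoint paths problem*, arXiv:2507.03687 (2025).

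[8] A. Frank, *On connectivity properties of Eulerian digraphs*, Annals of Discrete Mathematics 41 (1989).

[9] J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram and A. Vetta, *(Almost) tight bounds and existence theorems for single-commodity confluent flows*, Journal of the ACM 54 (2007).

[10] P. Dietz and D. Sleator, *Two algorithms for maintaining order in a list*, Proc. STOC (1987).

[11] M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman (1979).

[12] G. Gallo, M. D. Grigoriadis and R. E. Tarjan, *A fast parametric maximum flow algorithm and applications*, SIAM Journal on Computing 18 (1989).

[13] J. B. Orlin, *Max flows in O(nm) time, or better*, Proc. STOC (2013).

[14] S. Fujishige, *Lexicographically optimal base of a polymatroid with respect to a weight vector*, Mathematics of Operations Research 5 (1980).
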